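\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\nd}{end}

\title{Induced subgraphs of graphs of uncountable chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove in ZFC that the Galvin--R\"odl conjecture fails at every uncountable cardinal~$\kappa$: there is a $K_4$-free graph of chromatic number $\kappa$ whose triangle-free induced subgraphs are all $4$-colourable. The previously known counterexamples are countably chromatic, or have chromatic number $\aleph_1$ and are obtained by forcing. More generally, for every finite graph $F$ with an edge there is a graph of chromatic number $\kappa$ with the clique number of $F$, and with its odd girth if $F$ is not bipartite, whose $F$-free induced subgraphs can be coloured with a finite number of colours that does not depend on $\kappa$. We also give versions for tournaments and for infinite families of graphs.
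\end{abstract}

\section{Introduction}\label{sec:intro}

Must a graph of very large chromatic number contain a sparse part that still has large chromatic number? For infinite graphs there is a limit to how sparse that part can be. Erd\H{o}s and Hajnal~\cite{EH66} showed that every uncountably chromatic graph contains every finite bipartite graph, so large girth is out of reach. Short odd cycles, on the other hand, can be avoided at every infinite chromatic number~\cite{EH66,ER60}. The natural question is therefore whether one can get rid of triangles, or of other short odd cycles, by passing to a subgraph.

Erd\H{o}s and Hajnal conjectured that every graph of infinite chromatic number $\kappa$ has a triangle-free subgraph of chromatic number $\kappa$. R\"odl~\cite{R77} proved this for $\kappa=\aleph_0$, while Komj\'ath and Shelah~\cite{KS88} showed that it can fail for $\kappa=\aleph_1$. For \emph{induced} subgraphs one has to exclude large cliques, and Galvin and R\"odl conjectured that this is enough (see~\cite{N79,Reiher}). Komj\'ath and Shelah gave a consistent counterexample to this too, and showed that the problem for arbitrary subgraphs disappears above the continuum.

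\begin{theorem}[Komj\'ath and Shelah~\cite{KS88}]\label{thm:KS}
It is consistent that some $K_4$-free graph of chromatic number $\aleph_1$ has no uncountably chromatic triangle-free induced subgraph. On the other hand, every $K_4$-free graph of chromatic number greater than $2^{\aleph_0}$ has an uncountably chromatic triangle-free subgraph.
\end{theorem}

This leaves two things undecided for induced subgraphs. Is there an uncountably chromatic counterexample in ZFC? And does the conjecture become true once the chromatic number is large enough, as its non-induced counterpart does?

\begin{question}\label{qu:main}
Given an infinite cardinal $\mu$, is there a cardinal $\kappa$ such that every $K_4$-free graph of chromatic number at least $\kappa$ has a triangle-free induced subgraph of chromatic number at least $\mu$?
\end{question}

The finite conjecture was disproved by Carbonero, Hompe, Moore and Spirkl~\cite{CHMS}, building on a construction of Kierstead and Trotter~\cite{KT92}. Bria\'nski, Davies and Walczak~\cite{BDW} extended their result to larger cliques. The following theorem, which is the starting point of this paper, covers every finite graph. Here a graph is \emph{$F$-free} if it has no induced copy of $F$, and its \emph{odd girth} is the length of a shortest odd cycle.

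\begin{theorem}[Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{GIP}]\label{thm:GIP}
Let $F$ be a finite graph with an edge. There are finite graphs with the clique number of $F$ and with unbounded chromatic number, whose $F$-free induced subgraphs have bounded chromatic number. If $F$ is not bipartite, the same holds with odd girth in place of clique number.
\end{theorem}

Disjoint unions of these graphs have chromatic number $\aleph_0$, so they rule out only $\kappa=\aleph_0$ in Question~\ref{qu:main}. We show that no cardinal works, for any $\mu$. All our results are theorems of ZFC.

\begin{theorem}\label{thm:triangle}
For every uncountable cardinal $\kappa$, there is a $K_4$-free graph of chromatic number $\kappa$ in which every triangle-free induced subgraph is $4$-colourable.
\end{theorem}

To our knowledge, no uncountably chromatic counterexample was previously known in ZFC, and none of chromatic number above $\aleph_1$ was known even consistently.

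Our main theorem replaces the triangle by any finite graph, and controls the local structure of the example as well. A \emph{ball of radius $N$} is the subgraph induced by the vertices at distance at most $N$ from a given vertex.

\begin{theorem}\label{thm:main}
Let $F$ be a finite graph with an edge and let $N\geq 1$ be an integer. There is an integer $c=c(F,N)$ such that, for every uncountable cardinal $\kappa$, some graph $G$ of chromatic number $\kappa$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item Every $F$-free induced subgraph of $G$ is $c$-colourable.
\item $\omega(G)=\omega(F)$, and every ball of radius $N$ in $G$ is $\chi(F)$-colourable.
\item For each $\ell\leq 2N+1$, the graph $G$ has an odd cycle of length at most $\ell$ if and only if $F$ does.
\end{enumerate}
If $\kappa=\mu^+$, then $G$ has at most $2^\mu$ vertices.
\end{theorem}

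Taking $F$ to be an odd cycle shows that the odd girth can never be raised by passing to an induced subgraph.

\begin{corollary}\label{cor:odd}
For every odd $h\geq 3$ there is an integer $c_h$ such that, for every uncountable cardinal $\kappa$, there is a graph of chromatic number $\kappa$ and odd girth $h$ whose $C_h$-free induced subgraphs are all $c_h$-colourable.
\end{corollary}

Theorem~\ref{thm:main} also has a Ramsey-theoretic reading. Komj\'ath~\cite{K01} proved that, for every graph $F$ of finite chromatic number, every infinite cardinal $\mu$ and every integer $t$, there is a graph whose subgraphs on fewer than $t$ vertices are $\chi(F)$-colourable and in which every $\mu$-colouring of the vertices gives a monochromatic copy of $F$. For finite $F$, property~(i) says much more: every set of vertices that needs more than $c$ colours contains an induced copy of $F$.

If we allow continuum many colours in place of $c$, then one graph serves for all $F$ at once. Let $\cC_{r,\ell}$ be the class of finite graphs with clique number at most $r$ and no odd cycle of length at most $\ell$.

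\begin{theorem}\label{thm:family}
Let $r\geq2$ and $\ell\geq1$ be integers and let $\kappa$ be an uncountable cardinal. There is a graph of chromatic number $\kappa$, all of whose finite subgraphs lie in $\cC_{r,\ell}$, such that every induced subgraph of chromatic number greater than $2^{\aleph_0}$ contains an induced copy of every member of $\cC_{r,\ell}$.
\end{theorem}

There is also a version for tournaments. The \emph{chromatic number} of a tournament is the least number of transitive subtournaments that cover its vertices.

\begin{theorem}\label{thm:tournament}
For every finite tournament $T$ there is an integer $c_T$ such that, for every uncountable cardinal $\kappa$, there is a tournament of chromatic number $\kappa$ whose $T$-free subtournaments all have chromatic number at most $c_T$.
\end{theorem}

We use the method of~\cite{GIP}. One starts from a partial order in which comparable elements have an additive `distance', joins two elements according to their distance, and chooses the allowed distances to be differences in a generalised Sidon set that encodes $F$. In~\cite{GIP} the distance is the length of a unique directed path, and odd girth is controlled by making every cycle of the base digraph change direction many times. That last requirement cannot be met by an uncountably chromatic graph, since it contains a $4$-cycle. Our new ingredient is a base structure that allows short cycles, but in which the signed distances around each of them add up to zero.

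We build this structure in Section~\ref{sec:base}, and prove Theorems~\ref{thm:triangle} and~\ref{thm:main} in Section~\ref{sec:main}. Tournaments and infinite families are treated in Sections~\ref{sec:tournaments} and~\ref{sec:family}, and Section~\ref{sec:conclusion} contains some open problems.

\section{Partial orders with distances}\label{sec:base}

The next lemma lists all that we will need from the base structure. The \emph{comparability graph} of a partial order joins every two distinct comparable elements.

\begin{lemma}\label{lem:base}
Let $\mu$ be an infinite cardinal, $\Gamma$ a countable abelian group and $N\geq1$ an integer. There is a strict partial order $(P,\prec)$ with $|P|\leq 2^\mu$, and a value $d(u,v)\in\Gamma$ for each pair $u\prec v$, such that the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $u\prec v\prec w$, then $d(u,w)=d(u,v)+d(v,w)$.
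\item $P$ is a union of $\mu^+$ antichains.
\item For every ball $B$ of radius $N$ in the comparability graph, there is a map $h\colon B\to\Gamma$ such that $d(u,v)=h(v)-h(u)$ whenever $u\prec v$ are in $B$.
\item For every $\gamma\in\Gamma$ and every colouring of $P$ with $\mu$ colours, there are $u\prec v$ of the same colour with $d(u,v)=\gamma$.
\end{enumerate}
\end{lemma}

Property (c) says that locally the distance is a difference of heights, and (d) says that globally it is very far from being one. The elements of $P$ will be functions on intervals of ordinals, and the distance will be the constant by which two such functions differ. We control how the intervals overlap using interlaced tuples of ordinals, an idea that comes from the Specker graphs of~\cite{EH66,ER60} (see also~\cite{LH20}).

\subsection{The construction}

Put $\lambda=\mu^+$ and $m=2N+1$. For an increasing sequence $\sigma=(\sigma_1,\dots,\sigma_{2m})$ of ordinals below $\lambda$, let $\spn(\sigma)$ be the interval $[\sigma_1,\sigma_{2m}]$ of ordinals. Let $P$ be the set of pairs $(\sigma,\varphi)$, where $\sigma$ is such a sequence and $\varphi\colon\spn(\sigma)\to\Gamma$ is any function. Each span has size at most $\mu$, so $|P|\leq\lambda\cdot\aleph_0^{\mu}=2^\mu$.

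For $u=(\tau,\psi)$ and $v=(\sigma,\varphi)$ in $P$, write $u\prec v$ if
\begin{equation}\label{eq:nested}
\sigma_{2j-1}<\tau_{2j-1}<\tau_{2j}<\sigma_{2j}\qquad\text{for }j=1,\dots,m,
\end{equation}
and $\varphi-\psi$ is constant on $\spn(\tau)$. This makes sense because~\eqref{eq:nested} gives $\spn(\tau)\subseteq\spn(\sigma)$. Define $d(u,v)$ to be the constant value of $\varphi-\psi$.

Condition~\eqref{eq:nested} is irreflexive and transitive, and constant differences add. So $\prec$ is a strict partial order and (a) holds. Two elements with the same $\sigma_1$ are incomparable, which gives (b).

For (c), write $a_j(v)=\sigma_{2j-1}$ when $v=(\sigma,\varphi)$. If $u$ and $v$ are comparable, in either order, then~\eqref{eq:nested} gives $a_j(u)<a_{j+1}(v)$ for all $j<m$. Let $x$ be the centre of $B$ and put $\zeta=a_{N+1}(x)$. If $v$ is at distance $k\leq N$ from $x$, then following a shortest path in each direction gives
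\[
a_1(v)\leq a_{1+k}(x)\leq\zeta\leq a_{N+1+k}(v)\leq a_m(v).
\]
Thus $\zeta$ lies in the span of every element of $B$. The map $h(\sigma,\varphi)=\varphi(\zeta)$ now satisfies~(c).

\subsection{Colourings}

It remains to prove (d). This is a Baire category argument, in which two elements are built together from left to right. Fix $\gamma\in\Gamma$ and a colouring of $P$ by the ordinals $\xi<\mu$.

A \emph{stem} of length $i$, where $1\leq i\leq 2m$, is a pair $(\sigma,\varphi)$ consisting of an increasing sequence $\sigma=(\sigma_1,\dots,\sigma_i)$ of ordinals and a function $\varphi\colon[\sigma_1,\beta)\to\Gamma$, where $\sigma_i<\beta<\lambda$. We write $\nd(\varphi)=\beta$. An \emph{extension} of $\varphi$ is a function $[\sigma_1,\beta')\to\Gamma$ that agrees with $\varphi$, where $\beta\leq\beta'<\lambda$. As $\lambda$ is regular, the union of a chain of at most $\mu$ extensions is again an extension.

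We define what it means for a stem $(\sigma,\varphi)$ of length $i$ to \emph{secure} a colour $\xi$, by downward recursion on $i$.
\begin{itemize}
\item If $i=2m$, it means that the element $(\sigma,\varphi|_{\spn(\sigma)})$ of $P$ has colour $\xi$.
\item If $i<2m$, it means that for every extension $\varphi'$ of $\varphi$ there are an ordinal $\alpha\geq\nd(\varphi')$ and an extension $\varphi''$ of $\varphi'$ such that $(\sigma^\frown\alpha,\varphi'')$ is a stem that secures $\xi$.
\end{itemize}
In either case, if $(\sigma,\varphi)$ secures $\xi$, then so does $(\sigma,\varphi')$ for every extension $\varphi'$ of $\varphi$.

\begin{claim}\label{cl:secure}
For every stem $(\sigma,\varphi)$, there is an extension $\varphi'$ of $\varphi$ such that $(\sigma,\varphi')$ secures some colour.
\end{claim}

\begin{proof}
We use downward induction on the length $i$. The case $i=2m$ is clear. Let $i<2m$, and suppose that no extension works.

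We choose an increasing chain $(\varphi_\xi)_{\xi<\mu}$ of extensions of $\varphi$. At step $\xi$, let $\rho$ be the union of $\varphi$ and the functions chosen so far. The stem $(\sigma,\rho)$ does not secure $\xi$. Hence $\rho$ has an extension $\varphi_\xi$ such that no stem $(\sigma^\frown\alpha,\varphi'')$, with $\alpha\geq\nd(\varphi_\xi)$ and $\varphi''$ extending $\varphi_\xi$, secures $\xi$.

Let $\varphi^*$ be the union of the chain and put $\alpha=\nd(\varphi^*)$. Extend $\varphi^*$ by giving it the value $0$ at $\alpha$. By induction there is a further extension $\varphi''$ such that $(\sigma^\frown\alpha,\varphi'')$ secures some colour $\xi$. This contradicts the choice of $\varphi_\xi$.
\end{proof}

By Claim~\ref{cl:secure}, for every $\alpha<\lambda$ there is a stem $((\alpha),\psi_\alpha)$ of length one that secures a colour. Since $\lambda$ is regular and greater than $\mu$, some colour $\xi$ is secured by these stems for unboundedly many $\alpha$. Choose two such ordinals $\alpha$ and $\alpha'$ with $\alpha'\geq\nd(\psi_\alpha)$.

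Define $\theta\colon[\alpha,\nd(\psi_{\alpha'}))\to\Gamma$ to be $\psi_\alpha$ on the domain of $\psi_\alpha$, to be $\psi_{\alpha'}+\gamma$ on the domain of $\psi_{\alpha'}$, and to be $0$ in between. For $\theta$, and for any extension of it, write $\theta^-$ for the restriction of $\theta-\gamma$ to the ordinals that are at least $\alpha'$. With $\sigma=(\alpha)$ and $\tau=(\alpha')$, we have that
\begin{equation}\label{eq:both}
(\sigma,\theta)\text{ and }(\tau,\theta^-)\text{ are stems that secure }\xi.
\end{equation}

\begin{claim}\label{cl:step}
Suppose that~\eqref{eq:both} holds, and choose one of $\sigma$ and $\tau$ that has length less than $2m$. We can append to it an ordinal larger than every entry of $\sigma$ and $\tau$, and extend $\theta$, so that~\eqref{eq:both} still holds.
\end{claim}

\begin{proof}
To lengthen $\sigma$, apply the definition of securing to $(\sigma,\theta)$ with $\varphi'=\theta$, and replace $\theta$ by the resulting function $\varphi''$. To lengthen $\tau$, apply it to $(\tau,\theta^-)$ with $\varphi'=\theta^-$, and extend $\theta$ by the values of $\varphi''+\gamma$ on the new part of the domain. In both cases the new ordinal is at least the old value of $\nd(\theta)$, so it exceeds all earlier entries. The other stem has only had its function extended, so it still secures $\xi$.
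\end{proof}

By Claim~\ref{cl:step}, we may complete $\sigma$ and $\tau$ to sequences of length $2m$ whose entries appear in the order
\[
\sigma_1<\tau_1<\tau_2<\sigma_2<\sigma_3<\tau_3<\tau_4<\sigma_4<\dots<\sigma_{2m-1}<\tau_{2m-1}<\tau_{2m}<\sigma_{2m}.
\]
By~\eqref{eq:both}, the elements $u=(\tau,\theta^-|_{\spn(\tau)})$ and $v=(\sigma,\theta|_{\spn(\sigma)})$ both have colour $\xi$. They satisfy $u\prec v$ and $d(u,v)=\gamma$. This proves (d), and with it Lemma~\ref{lem:base}.\qed

\section{Clique number and odd girth}\label{sec:main}

In Theorems~\ref{thm:triangle}, \ref{thm:main} and~\ref{thm:family} it is enough to treat the case $\kappa=\mu^+$ with $\mu$ infinite. Indeed, if $\kappa$ is an uncountable limit cardinal, take the disjoint union of the graphs obtained for all infinite $\mu<\kappa$. This has chromatic number $\kappa$, and it inherits all the other properties, since our bounds do not depend on $\mu$.

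\subsection{Distance graphs}

Take $P$ and $d$ from Lemma~\ref{lem:base}, and let $E$ be a nonempty subset of $\Gamma$. Define a graph $G_E$ on $P$ by joining $u$ and $v$ whenever $u\prec v$ and $d(u,v)\in E$. Properties (b) and (d) give
\[
\chi(G_E)=\mu^+.
\]
For $e\in E$, an \emph{$e$-path} is a sequence $v_0\prec v_1\prec\dots\prec v_k$ in which $d(v_{i-1},v_i)=e$ for each $i$. By (a), it satisfies $d(v_i,v_j)=(j-i)e$ for all $i<j$. As in~\cite{CHMS,BDW,GIP}, we colour using the Gallai--Roy argument.

\begin{lemma}\label{lem:paths}
Let $X\subseteq P$. Suppose that for each $e\in E$ there is a positive integer $k_e$ such that every $e$-path in $X$ has at most $k_e$ vertices. Then $\chi(G_E[X])\leq\prod_{e\in E}k_e$.
\end{lemma}

\begin{proof}
For $v\in X$, let $n_e(v)$ be the largest number of vertices in an $e$-path in $X$ that ends at $v$. If $u\prec v$ are in $X$ and $d(u,v)=e$, then $n_e(u)<n_e(v)$. So $v\mapsto(n_e(v))_{e\in E}$ is a proper colouring.
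\end{proof}

Theorem~\ref{thm:triangle} now follows by using the same residues as~\cite{CHMS}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Take $\Gamma=\Z_3$, $N=1$ and $E=\{1,2\}$. A clique on four vertices would be a chain $v_0\prec v_1\prec v_2\prec v_3$. Two of the values $0$, $d(v_0,v_1)$, $d(v_0,v_2)$, $d(v_0,v_3)$ are equal, so by (a) two of these vertices are at distance $0$ and are not adjacent. Hence $G_E$ is $K_4$-free.

An $e$-path on three vertices spans a triangle, as $2e\neq0$. So Lemma~\ref{lem:paths}, with $k_1=k_2=2$, shows that every triangle-free induced subgraph is $4$-colourable.
\end{proof}

\subsection{Encoding a graph}

Let $F$ be a finite or countable graph with an edge, whose vertices are positive integers. Let $\Lambda(F)$ be the graph on the free abelian group with basis $(\be_i)_{i\in V(F)}$ in which $x$ and $y$ are adjacent if $x-y=\be_i-\be_j$ for some edge $ij$ of $F$. This graph will be the local model for our construction. The first two parts of the next lemma play the roles of the clique fact and the cycle fact of~\cite{GIP}.

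\begin{lemma}\label{lem:lattice}
Let $k$ and $\ell$ be positive integers.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item If $\Lambda(F)$ has a clique of size $k$, then so does $F$.
\item If $\Lambda(F)$ has a closed walk of odd length $\ell$, then $F$ has an odd cycle of length at most $\ell$.
\item If $F$ is $k$-colourable, then so is $\Lambda(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $k\geq2$ and, by translating, that the clique contains $0$. Its other vertices have the form $\be_i-\be_j$ with $ij\in E(F)$. Two such vertices can be adjacent only if they have the same $i$ or the same $j$, since otherwise their difference has $\ell_1$-norm $4$. A set of ordered pairs, any two of which agree in some coordinate, has one coordinate constant. After negating the clique if necessary, it is therefore $\{0\}\cup\{\be_i-\be_j: j\in J\}$ for some $i$ and $J$. Then $J\cup\{i\}$ is a clique of size $k$ in $F$.

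For (ii), record each step $\be_j-\be_i$ of the walk as an arc from $i$ to $j$. The steps sum to zero, so the resulting directed multigraph has equal in-degree and out-degree at every vertex. Its $\ell$ arcs thus split into directed cycles. One of these has odd length, and it is a cycle of $F$.

For (iii), let $g\colon V(F)\to\Z_k$ be a proper colouring. Then $x\mapsto\sum_i x_i\,g(i)$ is a proper colouring of $\Lambda(F)$.
\end{proof}

Call a family $(s_i)_{i\in V(F)}$ of elements of $\Gamma$ \emph{$N$-independent} if $\sum_i x_is_i\neq0$ for every nonzero finitely supported integer vector $x$ with all $|x_i|\leq2N+1$. This is the Sidon-type condition that we need. Given such a family, put
\begin{equation}\label{eq:E}
E=\{s_j-s_i: i<j\text{ and }ij\in E(F)\}.
\end{equation}
The differences $s_j-s_i$ with $i<j$ are nonzero and pairwise distinct. In particular, for $i<j$,
\begin{equation}\label{eq:sidon}
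s_j-s_i\in E\quad\text{if and only if}\quad ij\in E(F).
\end{equation}

\begin{lemma}\label{lem:lift}
If $(s_i)$ is $N$-independent and $E$ is given by~\eqref{eq:E}, then every ball of radius $N$ in $G_E$ has a homomorphism to $\Lambda(F)$.
\end{lemma}

\begin{proof}
Let $B$ be such a ball, with centre $z$. It lies in a ball of radius $N$ in the comparability graph, so (c) gives a map $h\colon B\to\Gamma$ with $d(u,v)=h(v)-h(u)$ for all $u\prec v$ in $B$. We may assume that $h(z)=0$. Write $\pi(x)=\sum_ix_is_i$.

Each $v\in B$ is joined to $z$ by a path in $B$ with at most $N$ edges. Along each edge, $h$ changes by $\pm(s_j-s_i)$ for some $i,j$. Adding up the corresponding vectors $\pm(\be_j-\be_i)$ gives a vector $x(v)$ with $\pi(x(v))=h(v)$, whose entries have absolute value at most~$N$.

Now let $u\prec v$ be adjacent vertices of $B$, say with $d(u,v)=s_j-s_i$ where $ij\in E(F)$. The vector $x(v)-x(u)-(\be_j-\be_i)$ is in the kernel of $\pi$, and its entries have absolute value at most $2N+1$. It is therefore zero, so $x(u)$ and $x(v)$ are adjacent in $\Lambda(F)$.
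\end{proof}

Every clique lies in a ball of radius $1$, and every cycle of length at most $2N+1$ lies in a ball of radius $N$. So Lemmas~\ref{lem:lattice} and~\ref{lem:lift} give the following.

\begin{corollary}\label{cor:local}
Under the hypotheses of Lemma~\ref{lem:lift}:
\begin{itemize}[noitemsep]
\item if $G_E$ has a clique of finite size $k$, then so does $F$;
\item if $G_E$ has an odd cycle of length $\ell\leq2N+1$, then $F$ has an odd cycle of length at most $\ell$;
\item if $F$ is $k$-colourable, then so is every ball of radius $N$ in $G_E$.
\end{itemize}
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $V(F)=\{1,\dots,f\}$ and put $b=2N+2$. Choose a prime $p>b^{f+1}$, and take $\Gamma=\Z_p$ and $s_i=b^i$.

This family is $N$-independent. Indeed, let $x$ be a nonzero integer vector with all $|x_i|<b$, and let $j$ be least with $x_j\neq0$. The integer $\sum_ix_ib^i$ is not divisible by $b^{j+1}$, so it is nonzero. Its absolute value is less than $b^{f+1}$, so it is also nonzero modulo $p$.

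Define $E$ by~\eqref{eq:E} and let $G=G_E$. Then $G$ has chromatic number $\mu^+$ and at most $2^\mu$ vertices.

Let $e\in E$, and consider an $e$-path $v_0\prec\dots\prec v_{fp-1}$. Since $e\neq0$ and $p$ is prime, for each $i\in\{1,\dots,f\}$ there is an integer $n_i$ with $(i-1)p\leq n_i<ip$ and $n_ie=s_i$ in $\Z_p$. For $i<j$ we then have
\[
v_{n_i}\prec v_{n_j}\qquad\text{and}\qquad d(v_{n_i},v_{n_j})=s_j-s_i.
\]
By~\eqref{eq:sidon}, the map $i\mapsto v_{n_i}$ is an isomorphism from $F$ to an induced subgraph of $G$. Together with Lemma~\ref{lem:paths}, this proves the following for $c=(fp)^{|E(F)|}$.

\begin{claim}\label{cl:ordered}
If $G[X]$ is not $c$-colourable, then there are $w_1\prec\dots\prec w_f$ in $X$ such that $w_iw_j\in E(G)$ exactly when $ij\in E(F)$.
\end{claim}

This gives (i). As $G$ itself is not $c$-colourable, it contains $F$. Properties (ii) and (iii) now follow from Corollary~\ref{cor:local}.\qed

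Corollary~\ref{cor:odd} is the case $F=C_h$ and $N=(h-1)/2$.

\section{Tournaments}\label{sec:tournaments}

As in~\cite{GIP}, we pass from graphs to tournaments by reversing the edges of a graph inside a linear order. The argument is short because Claim~\ref{cl:ordered} finds $F$ with its vertices in a prescribed order.

\begin{proof}[Proof of Theorem~\ref{thm:tournament}]
Enlarging $T$ if necessary, we may assume that it contains a directed triangle. Let $V(T)=\{1,\dots,f\}$. Let $F$ be the graph on this set in which $i<j$ are adjacent when $T$ has an arc from $j$ to $i$. Then $F$ has an edge.

Let $G$ and $c$ be as in Section~\ref{sec:proof}, with $N=1$ and $\chi(G)=\kappa$. If $\kappa$ is a limit cardinal, then $G$ is a disjoint union of the graphs built there, ordered by the disjoint union of their partial orders, and Claim~\ref{cl:ordered} still holds. Extend $\prec$ to a linear order $<$. Define a tournament $S$ on $V(G)$ by directing each pair $u<v$ from $v$ to $u$ if $uv\in E(G)$, and from $u$ to $v$ otherwise.

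Independent sets of $G$ are transitive in $S$, so $\chi(S[X])\leq\chi(G[X])$ for every $X$. If $S[X]$ is $T$-free, then $\chi(G[X])\leq c$ by Claim~\ref{cl:ordered}, and so $\chi(S[X])\leq c$. Finally, every transitive subtournament is $T$-free, and hence is $c$-colourable in $G$. Therefore
\[
\chi(S)\leq\chi(G)\leq c\cdot\chi(S),
\]
which gives $\chi(S)=\kappa$.
\end{proof}

\section{Infinite families of graphs}\label{sec:family}

To encode infinitely many graphs at once, we measure distances in $\Z$. Divisibility takes over the role of the prime $p$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Let $F^*$ be a graph on the positive integers that is a disjoint union of members of $\cC_{r,\ell}$, with each isomorphism type used infinitely often. Take $N=\ell$, $b=2N+2$, $\Gamma=\Z$ and $s_i=b^i\,i!$.

This family is $N$-independent. Indeed, suppose that $\sum_ix_is_i=0$, and let $j$ be least with $x_j\neq0$. Every $s_i$ with $i>j$ is divisible by $bs_j$, so $b$ divides $x_j$ and $|x_j|>2N+1$.

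Define $E$ from $F^*$ by~\eqref{eq:E}, so that $E$ is a set of positive integers, and let $G=G_E$. Then $\chi(G)=\mu^+$. By Corollary~\ref{cor:local}, every finite subgraph of $G$ is in $\cC_{r,\ell}$.

Suppose that $G[X]$ is $F$-free for some $F\in\cC_{r,\ell}$, and let $e\in E$. Choose an induced copy of $F$ in $F^*$ whose vertex set $J$ consists of integers that are at least $e$. Then $e$ divides $s_i$ for every $i\in J$. Put $k_e=\max_{i\in J}s_i/e$. If $X$ contained an $e$-path $v_0\prec\dots\prec v_{k_e}$, then by~\eqref{eq:sidon} the vertices $v_{s_i/e}$ with $i\in J$ would induce a copy of $F$. So every $e$-path in $X$ has at most $k_e$ vertices. As $E$ is countable, Lemma~\ref{lem:paths} gives
\[
\chi(G[X])\leq\prod_{e\in E}k_e\leq2^{\aleph_0}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our examples of chromatic number $\aleph_1$ have continuum many vertices. They therefore have size $\aleph_1$ under the continuum hypothesis, but we do not know whether this size can always be achieved.

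\begin{question}
Does ZFC prove that there is a $K_4$-free graph of size and chromatic number $\aleph_1$ whose triangle-free induced subgraphs are all countably chromatic?
\end{question}

The bound $2^{\aleph_0}$ in Theorem~\ref{thm:family} comes from a product of countably many finite colourings, and may not be needed.

\begin{question}
Is there an uncountably chromatic $K_4$-free graph in which every uncountably chromatic induced subgraph contains an induced copy of every finite $K_4$-free graph?
\end{question}

Finally, our proof finds $F$ inside a chain of $P$. Every chain of $P$ is finite, because~\eqref{eq:nested} turns an infinite ascending or descending chain into an infinite decreasing sequence of ordinals. Infinite graphs $F$ will therefore need a different idea.

\begin{question}
Let $F$ be a countable $K_4$-free graph. Are there $K_4$-free graphs of arbitrarily large chromatic number whose $F$-free induced subgraphs all have chromatic number at most $2^{\aleph_0}$?
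\end{question}

\end{document}
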